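\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\El}{\mathcal L}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\deff}{d_{\mathrm{eff}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Stability and sideband instability of FitzHugh--Nagumo wave trains\\ across the transition from trigger to phase waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
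We study wave trains of the oscillatory FitzHugh--Nagumo system with timescale separation $\eps\ll1$, uniformly over all speeds $c\ge c_0>0$. Avery, Carter, de Rijk, and Scheel proved stability for each fixed speed above the value $c_*$ that separates trigger waves from phase waves. We show that every speed $c\geq c_0$ carries exactly one wave train, that this wave train is spectrally stable if and only if its effective diffusivity is nonnegative, and that one explicit formula describes the diffusivity over the whole range. The outcome depends on an explicit function $D$ of the kinetic parameters. If $D<0$, the entire family is stable. If $D>0$, phase waves are sideband unstable in the window $K_-\eps^{1/3}<c-c_*<K_+\eps^{1/12}$, and the family is stable on both sides of it, with asymptotically sharp constants $K_\pm$. The proof combines compactness arguments with a scalar Riccati factorization.
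\end{abstract}

\section{Introduction}

A line of diffusively coupled relaxation oscillators can lock to a common frequency while keeping a constant phase gradient. The locked states are wave trains, and their spectra decide whether synchrony survives a small disturbance. In the FitzHugh--Nagumo system these states form a family parameterized by the wave speed. We ask which members of the family are stable. We review earlier work in \S\ref{s:back}, introduce the system in \S\ref{s:sys}, and present the answer in \S\ref{s:main} and \S\ref{s:mech}.

\subsection{Synchronization near trigger and phase waves}\label{s:back}

\paragraph{Fixed speeds.}
A wave train consists of two slow plateaus joined by two fast jumps. Below a critical speed $c_*$ the jumps start before the folds of the cubic nullcline are reached. These \emph{trigger waves} were constructed in \cite{ST}, and Eszter \cite{Eszter} proved their stability when the parameter $\gamma$ below vanishes. Above $c_*$ the jumps start at the folds. These \emph{phase waves} were constructed by Carter and Scheel \cite{CS}.

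The closest work to ours is that of Avery, Carter, de Rijk, and Scheel \cite{ACRS}. For fixed $c>c_*$ and $\eps$ below a threshold depending on $c$, they prove spectral stability and show that the effective diffusivity $\deff$ is positive and of order $\eps^{2/3}$. Their theorem underlies the stability theory of pattern-forming fronts in \cite{fronts}.

\paragraph{The whole family.}
In a given medium $\eps$ is fixed and all speeds occur. Since $\deff$ has order $\eps^{-1}$ for trigger waves and $\eps^{2/3}$ for phase waves, the known asymptotics cannot be uniform near $c_*$. This leaves two questions. Is the whole family stable? How does $\deff$ pass from one scaling to the other? Bordiougov and Engel \cite{BE} studied the corresponding transition numerically in the Oregonator model, including loss of stability along the way. We know of no rigorous stability result at the transition.

\subsection{Wave trains in the singular limit}\label{s:sys}

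We study
\begin{equation}\label{pde}
u_t=u_{xx}+f(u)-w,\qquad w_t=\eps g(u,w),\qquad x\in\R,
\end{equation}
where $f(u)=u(u-a)(1-u)$ and $g(u,w)=u-\gamma w-a$. Put
\[
S=\sqrt{1-a+a^2},\quad \bar u=\tfrac13(1+a),\quad u_\lf=\bar u-\tfrac13S,\quad u_\uf=\bar u+\tfrac13S,\quad c_*=S/\sqrt2 .
\]
Then $f(u)=f(\bar u)+\frac13S^2(u-\bar u)-(u-\bar u)^3$, and the folds $u_\lf,u_\uf$ split the curve $w=f(u)$ into a left, a middle and a right branch. Throughout we fix parameters in the oscillatory regime of \cite{ACRS},
\[
0<a<\tfrac12,\qquad 0<\gamma<\gamma_*(a)=\big(u_\uf(1-u_\uf)\big)^{-1}.
\]
In this regime $g<0$ on the closed left branch and $g>0$ on the closed right branch. On both, $|g|$ decreases toward the fold.

A \emph{wave train} of speed $c$ is a nonconstant solution $(U,W)(\tau)$ of \eqref{pde} that is periodic in $\tau=t-x/c$. We write $T$ for its minimal period and $L=cT$ for its wavelength. As $\eps\to0$, the jumps take place at the levels
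\[
w_{1}=f\big(\bar u-\tfrac{\sqrt2}3\min\{c,c_*\}\big),\qquad w_{2}=f\big(\bar u+\tfrac{\sqrt2}3\min\{c,c_*\}\big).
\]
The \emph{front} ($j=1$) jumps from the smallest root $u_1^-$ of $f=w_1$ to the largest root $u_1^+$. The \emph{back} ($j=2$) jumps from the largest root $u_2^-$ of $f=w_2$ to the smallest root $u_2^+$. Define
\[
g_j^\pm=g(u_j^\pm,w_j),\qquad r_j=-\frac{g_j^-}{g_j^+}>0,\qquad
T_0(c)=\Big(\int_{u_2^+}^{u_1^-}+\int_{u_1^+}^{u_2^-}\Big)\frac{f'(u)\de u}{g(u,f(u))}.
\]
The monotonicity of $|g|$ gives
\begin{equation}\label{gmono}
|g_1^-|<|g_2^+|,\qquad |g_2^-|<|g_1^+|,\qquad r_1r_2<1 .
\end{equation}
For $c\ge c_*$ both jumps have height $S$. In that range $|g_j^-|=SG_j$, and $r_j$ equals $r_j^*=G_j/(1-G_j)$, where
\[
G_1=\frac{(a-u_\lf)(1-\gamma u_\lf(1-u_\lf))}S,\qquad G_2=\frac{(u_\uf-a)(1-\gamma u_\uf(1-u_\uf))}S .
\]
Note that $G_1<\frac13$ and $G_1+G_2<\frac23$. The quantity that decides stability is
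\begin{equation}\label{D}
D=(r_1^*)^2+(r_2^*)^2-2 .
\end{equation}
It decreases strictly in $\gamma$. At $\gamma=0$ it equals $6(7\beta^2-4)/(4-\beta^2)^2$ with $\beta=(1-2a)/S$, which is positive exactly when $a(1-a)<\frac18$. Hence $D>0$ if and only if $a<(2-\sqrt2)/4\approx0.146$ and $\gamma$ lies below a positive threshold depending on $a$. For example, $D\approx0.82$ at $(a,\gamma)=(0.05,0.1)$.

\subsection{Main results and consequences}\label{s:main}

In the frame $\xi=x-ct$, the linearization about a wave train is
\[
\El=\begin{pmatrix}\partial_\xi^2+c\partial_\xi+f'(U)&-1\\ \eps&c\partial_\xi-\eps\gamma\end{pmatrix}
\quad\text{on }L^2(\R)\times L^2(\R).
\]
Replacing $\partial_\xi$ by $\partial_\xi+\ri\rho$ gives the Bloch operators $\El_\rho$ on $L$-periodic functions, and $\Sigma(\El)=\bigcup_{\rho\in\R}\Sigma(\El_\rho)$. Let $\lambda(\rho)$ be the eigenvalue curve with $\lambda(0)=0$. As in \cite{ACRS}, the group velocity is $c_{\mathrm g}=c+\ri\lambda'(0)$ and the effective diffusivity is $\deff=-\lambda''(0)$.

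Let $-\Omega_0$ be the largest zero of the Airy function. Define $\Phi\colon\R\to(0,\infty)$ and an entire function $J$ by
\[
\Phi\Big(\frac{\Ai'(s)}{\Ai(s)}\Big)=\frac{\Ai'(s)^2}{\Ai(s)^2}-s\quad(s>-\Omega_0),\qquad
J(z)=\int_0^\infty \re^{zt}\,\frac{\Ai(t-\Omega_0)^2}{\Ai'(-\Omega_0)^2}\de t ;
\]
see Appendix \ref{s:airy}. For $j=1,2$ set
\begin{gather}
\zeta=\frac{c^2-c_*^2}3,\qquad \ell_j=\big(S\eps|g_j^-|\big)^{1/3},\qquad k_j=\frac{2c_*c^2}{3\ell_j^2\,\Phi(\zeta/\ell_j)},\qquad \Lambda=k_1+k_2+\eps^{-1/6},\label{k}\\
\Theta_j(\nu)=\frac{J(\nu^2/\ell_j)}{1+k_j\nu},\qquad M_j=(1+r_j)\Theta_j-r_j,\qquad M=M_1M_2 .\label{M}
\end{gather}
Then $\log M(\nu)=-A_1\nu+\frac12A_2\nu^2+\cdots$, with
\begin{equation}\label{A}
A_1=\sum_{j=1}^2(1+r_j)k_j,\qquad A_2=\sum_{j=1}^2\Big[(1-r_j^2)k_j^2+\frac{4\Omega_0(1+r_j)}{3\ell_j}\Big].
\end{equation}

\begin{theorem}[Stability criterion for all speeds]\label{t:1}
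Fix $c_0,\delta>0$. There exist $C,\eps_0>0$ such that the following hold for all $0<\eps<\eps_0$ and all $c\in[c_0,\infty)$.
\begin{enumerate}
\item[(i)] \emph{Existence and uniqueness:} Up to translation, there is exactly one wave train of speed $c$. It depends smoothly on $c$, and $|\eps T-T_0(c)|\le\delta$.
\item[(ii)] \emph{Main formula:} Every $\lambda\in\Sigma(\El_\rho)$ with $\Re\lambda\ge0$ satisfies
\[
\Re\lambda\le C\eps,\qquad \big|\re^{(\lambda/c-\ri\rho)L}-M(\lambda/c)\big|\le\delta .
\]
\item[(iii)] \emph{Critical spectral curve:} Zero is an algebraically simple eigenvalue of $\El_0$, and it is not an eigenvalue of $\El_\rho$ for $0<|\rho|\le\pi/L$. There are real numbers $\tilde A_1,\tilde A_2$ with $|\tilde A_n-A_n|\le\delta\Lambda^n$ and $L+\tilde A_1>0$ such that
\[
c_{\mathrm g}=\frac{c\tilde A_1}{L+\tilde A_1},\qquad \deff=\frac{cL^2\tilde A_2}{(L+\tilde A_1)^3}.
\]
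\item[(iv)] \emph{Spectral stability:} If $\deff\ge0$, then $\Sigma(\El)\subset\{\Re\lambda<0\}\cup\{0\}$, and outside any neighborhood of $0$ the spectrum has positive distance from $\ri\R$. If $\deff<0$, then $\Sigma(\El)$ meets $\{\Re\lambda>0\}$.
\end{enumerate}
\end{theorem}

In particular, the wave train is diffusively spectrally stable precisely when $\deff>0$. To locate these speeds, put
\[
\vartheta_j=(S^2G_j)^{1/3},\qquad H=\frac{4\Omega_0}3\sum_{j=1}^2\frac{1+r_j^*}{\vartheta_j},\qquad
\mathcal R(K)=\frac{\vartheta_1^2\,\Phi\big(2c_*K/(3\vartheta_1)\big)}{\vartheta_2^2\,\Phi\big(2c_*K/(3\vartheta_2)\big)} .
\]

\begin{theorem}[Stable and unstable speeds]\label{t:2}
Fix $c_0>0$ and $\delta\in(0,1)$. For all sufficiently small $\eps>0$ and all $c\ge c_0$ the following hold.
\begin{enumerate}
\item[(i)] If $D<0$, then $\deff>0$. Thus every wave train of speed at least $c_0$ is stable.
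\item[(ii)] If $D>0$, then the equation $\big((r_2^*)^2-1\big)\mathcal R(K)^2=1-(r_1^*)^2$ has a unique real root $K_-$, and $K_->0$. Let $K_+=\big(9c_*^2D/(4H)\big)^{1/4}$. We have $\deff>0$, and hence stability, if
\[
c-c_*\le(1-\delta)K_-\eps^{1/3}\qquad\text{or}\qquad c-c_*\ge(1+\delta)K_+\eps^{1/12}.
\]
We have $\deff<0$, and $\sup\Re\Sigma(\El)$ is positive and of exact order $\eps$, if
\[
(1+\delta)K_-\eps^{1/3}\le c-c_*\le(1-\delta)K_+\eps^{1/12}.
\]
\item[(iii)] If $D=0$, then $\deff>0$ whenever $c-c_*\le\delta^{-1}\eps^{1/3}$ or $c-c_*\ge\delta\eps^{1/12}$.
\end{enumerate}
\end{theorem}

\paragraph{Comparison: phase waves of fixed speed.}
For fixed $c>c_*$ the $k_j$ are bounded, and $1-J(\nu^2/\ell_j)$ are the functions $\Upsilon_\lf,\Upsilon_\uf$ of \cite{ACRS}. We recover the stability statement and the diffusivity of \cite[Theorem 1.2]{ACRS}, although not its residual estimates. The factors $1/(1+k_j\nu)$ are new, and they dominate near $c_*$.

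Theorem \ref{t:2} shows that stability holds uniformly in $c>c_*$ when $D<0$, and that the uniform statement is false when $D>0$. The instability found numerically in \cite{ACRS} has finite wavelength and requires modified kinetics. Here phase waves of \eqref{pde} itself have negative effective diffusivity.

\paragraph{Comparison: trigger waves.}
For every $D$, all speeds in $[c_0,c_*]$ are stable. This extends the result of \cite{Eszter} to $\gamma>0$ and up to and including the critical speed.

\paragraph{Consequences: time scales of synchronization.}
Write $\asymp$ for equality up to bounded positive factors and $\sim$ for asymptotic equivalence. Theorem \ref{t:1}(iii) and the computations in \S\ref{s:pf2} give
\[
\begin{array}{l|l}
c_*-c\gg\eps^{1/3}&\deff\asymp(c_*-c)^2\eps^{-1}\\[2pt]
c=c_*&\deff\asymp\eps^{-1/3}\\[2pt]
\eps^{1/3}\ll c-c_*\ll\eps^{1/12},\ D\ne0\quad&\deff\sim-\frac94c_*^2D\,T_0^{-1}\,\eps\,(c-c_*)^{-4}\\[2pt]
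c-c_*\gg\eps^{1/12}&\deff\sim H\,T_0^{-1}\eps^{2/3}.
\end{array}
\]
Whenever $\deff>0$, the wave train meets the spectral hypotheses of the nonlinear stability theorem in \cite{AdR}.

\paragraph{What remains open.}
On the parameter curve $D=0$ we do not determine the sign of $\deff$ for $\eps^{1/3}\ll c-c_*\ll\eps^{1/12}$. For $D>0$ we locate the two stability boundaries to leading order, but we do not prove that $\deff$ changes sign only once at each. Speeds that tend to zero with $\eps$ are not considered.

\paragraph{Technical approach.}
We describe all periodic orbits a priori by compactness. Ahead of each jump we factor the second-order part of the eigenvalue problem with a scalar Riccati equation; Riccati transformations were used for slow-fast spectral problems in \cite{RDR,ACRS}. The factorization expresses the phase of an eigenfunction as an average against a probability measure. The Airy factor discovered in \cite{ACRS} appears as the Laplace transform of this measure. A Wronskian identity across the jump supplies the factor $1/(1+k_j\nu)$. Existence and uniqueness follow from the linear analysis by continuation from $c=\infty$.

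\subsection{The mechanism of the instability}\label{s:mech}

Formula \eqref{M} can be read in the spirit of kinematic wave theory \cite{RM}. A phase modulation $\re^{\nu x}$ on a plateau shifts the next jump by the factor $\Theta_j$, and $k_j$ is the distance over which the jump adjusts. When $J\approx1$,
\[
|M_j(\ri\omega)|^2\approx\frac{1+r_j^2k_j^2\omega^2}{1+k_j^2\omega^2},
\]
so the back amplifies modulations if $r_2>1$. For trigger waves $k_j$ is proportional to $1/|g_j^-|$, and damping at the front then prevails. For $c-c_*\gg\eps^{1/3}$, escape from the fold is driven by the cubic and no longer by the drift $g$. The symmetry of the cubic gives $k_1\sim k_2$, so the back prevails when $D>0$. Beyond $c-c_*\asymp\eps^{1/12}$ the Airy factor restores stability.

\subsection{Outline of the paper}
In \S\ref{s:setup} we describe the wave trains and deduce both theorems from three propositions. Small $\lambda/c$ is treated in \S\ref{s:small}, using estimates near the folds from \S\ref{s:fold}. The remaining spectrum is treated in \S\ref{s:outer}. Appendix \ref{s:airy} collects properties of $\Phi$ and $J$.

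\section{Setup and strategy of proof}\label{s:setup}

We prove uniform statements by arguing along arbitrary sequences $\eps\to0$, $c\to c_\infty\in[c_0,\infty]$. We suppress the index and pass to subsequences freely. Constants $C$ do not depend on the index.

The letter $N$ denotes a sequence that tends to infinity \emph{sufficiently slowly}. By a diagonal argument, any locally uniform convergence may then be assumed to hold on $[-N,N]$ with an error below any prescribed positive function of $N$. We write $\sigma=1/c$. Lemma \ref{l:airy}(i) gives
\begin{equation}\label{ksize}
k_1\asymp k_2,\qquad \Lambda\le C/\eps,\qquad k_j\ge\eps^{-2/3}/C\ \text{ if $\zeta/\ell_j$ is bounded above}.
\end{equation}

\subsection{The shape of the wave trains}

Wave trains solve
\begin{equation}\label{tw}
U'=\sigma^2U''+f(U)-W,\qquad W'=\eps g(U,W),
\end{equation}
and we write $P=U'$. In this subsection $\sigma=0$ is allowed.

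\paragraph{Layer problem.}
Let $\eps=0$ and $W=w$. The energy $\frac12\sigma^2P^2+\int^U(f-w)$ has derivative $P^2$, so bounded nonconstant solutions are heteroclinic. We use the following classical facts \cite{AW,FM,CS}. Up to translation, exactly one such solution starts on the closed left branch. It is the front $U_0$, which lies at $w=w_1$ and runs from $u_1^-$ to $u_1^+$ with $P_0:=U_0'>0$. We normalize $U_0(0)=\bar u$. If $c>c_*$, the front leaves the fold along a center manifold, so $P_0'/P_0\to0$ as $\tau\to-\infty$. The back is the image of the front under the reflection $(u,w)\mapsto(2\bar u-u,2f(\bar u)-w)$.

For $c\le c_*$ the front is the explicit Huxley front, and its formula suggests a useful coordinate. Let $u_c=\bar u-\sqrt2c/3$ and $R(u)=(f(u)-f(u_c))/(u-u_c)$. Since $R'(u)=\sqrt2c-2(u-u_c)$, every solution of \eqref{tw} with $\sigma>0$ satisfies
\begin{equation}\label{Z}
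Z'=\sqrt2c\,(U-u_c)Z+c^2\big(W-f(u_c)\big),\qquad Z:=P-\tfrac c{\sqrt2}R(U).
\end{equation}
For $c\le c_*$ we have $R(u)=(u-u_1^-)(u_1^+-u)$, and the front is given by $Z=0$. Its height $\Delta$ satisfies $\Delta^2=2c^2-8\zeta$. The function $\varphi=(U_0-u_1^-)/\Delta$ solves $\varphi'=\mu\varphi(1-\varphi)$ with $\mu=c\Delta/\sqrt2\ge c^2$, and equality holds only at $c_*$. Substituting $\varphi$ for $\tau$ turns the following integrals into Beta integrals, and we obtain
\begin{equation}\label{mel}
c\int_\R\re^{-c^2\tau}P_0^2\de\tau=
\begin{cases}
\frac{2\sqrt2}3c^2|\zeta|\int_\R\re^{-c^2\tau}P_0\de\tau,&c<c_*,\\[3pt]
\frac13c_*S\,\lim_{\tau\to-\infty}\re^{-c^2\tau}P_0(\tau),&c=c_*.
\end{cases}
\end{equation}

\begin{proposition}\label{p:shape}
Consider any sequence of nonconstant periodic solutions of \eqref{tw}. The solutions and each of their derivatives are uniformly bounded. Eventually, the zeros of $U-\bar u$ are simple and form an increasing sequence $(\tau_i)_{i\in\mathbb Z}$. The following hold uniformly in $i$.
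\begin{enumerate}
\item[(a)] The translates $(U,W)(\tau_i+\cdot)$ converge in $C^2_{\rm loc}$, alternately to the front and the back of speed $c_\infty$.
\item[(b)] On the plateau $\Pi_i=[\tau_i+N,\tau_{i+1}-N]$ we have $P\to0$. As a function of $\eps(\tau-\tau_i)$, the solution converges uniformly to the solution of $w=f(u)$, $\dot w=g(u,w)$ that joins the two jumps. In particular $\eps(\tau_{i+2}-\tau_i)\to T_0(c_\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
At its extrema $W$ satisfies $\gamma W=U-a$. Also $f(U)\ge W$ at a maximum of $U$, and $f(U)\le W$ at a minimum. The cubic growth of $f$ therefore bounds $U$ and $W$. The identity
\begin{equation}\label{smooth}
P(\tau)=\int_0^\infty\re^{-s}\,(f(U)-W)(\tau+\sigma^2s)\de s
\end{equation}
then bounds all derivatives. So any sequence of translates subconverges to a bounded solution of the layer problem, which we call a profile.

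We claim that no profile tends to the open middle branch $u=u_{\rm m}(w)$ as $\tau\to-\infty$. Suppose one does, at the level $w$. Choose $w'<w<w''$ strictly between the fold levels and so close to them that $g(u_{\rm m}(w'),w')<0<g(u_{\rm m}(w''),w'')$. For $W\in[w',w'']$, set $v=U-u_{\rm m}(W)$ and
\[
\mathcal E=\tfrac12\sigma^2P^2+\int_{u_{\rm m}(W)}^U(f(u)-W)\de u-\kappa\sigma^2vP .
\]
For small fixed $\kappa,v_0>0$ and $|v|\le v_0$ we have $\mathcal E\asymp\sigma^2P^2+v^2$ and
\[
\mathcal E'=(1-\kappa\sigma^2)P^2-\kappa vP+\kappa v(f(U)-W)+O(\eps)\ge(P^2+v^2)/C-C\eps .
\]
Hence for each small fixed $e>0$, the set $\{w'\le W\le w'',\ |v|\le v_0,\ \mathcal E\le e\}$ is eventually backward invariant. The periodic orbit meets this set and so lies in it. Therefore $v\to0$ uniformly, $f'(U)\ge1/C$, and $\|P\|_\infty\to0$ by \eqref{smooth}.

We now integrate over a period. Multiplying the first equation of \eqref{tw} by $P$ gives $\int P^2=\int W'U=\eps^{-1}\int W'^2$. The second equation then gives $\int W'P=\eps\gamma\int P^2$ and $\int W''P\le\eps\int P^2$. Multiplying $\sigma^2P''-P'+f'(U)P=W'$ by $P'$ and by $P$ yields
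\[
\int P'^2=\int W''P-\frac12\int f''(U)P^3,\qquad \int f'(U)P^2=\sigma^2\int P'^2+\int W'P .
\]
Thus $\int f'(U)P^2=o(1)\int P^2$. This contradiction proves the claim.

Every profile is therefore a constant on a closed outer branch, a front, or a back. Since $W'$ has a zero and $g\ne0$ on the outer branches, jumps do occur, and (a) follows. At diverging distance from all $\tau_i$, every profile is constant. So on a plateau the orbit is $o(1)$-close to one outer branch, where $|g|\ge1/C$. Integrating $W'=\eps g$ between the levels $w_1+o(1)$ and $w_2+o(1)$ gives (b).
\end{proof}

\subsection{Spectral problem setup}

From now on $\sigma>0$. As in \cite{ACRS}, we remove $\lambda$ from the slow equation by an exponential factor. Put $\nu=\lambda/c$ and write perturbations as $\re^{\nu x}(p,q)(\tau)$. Then
\begin{equation}\label{ev}
p'=(\sigma\partial_\tau-\nu)^2p+f'(U)p-q,\qquad q'=\eps(p-\gamma q).
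\end{equation}
We have $\lambda\in\Sigma(\El_\rho)$ if and only if $\re^{(\nu-\ri\rho)L}$ is a Floquet multiplier of \eqref{ev} over the period $T$. For $\nu=0$ the pair $(P,W')$ is a solution, so $q/W'$ measures the local phase of a perturbation.

The first proposition describes how this phase crosses a jump. We take $\tau_0=0$, assume $\nu\to0$, and distinguish two cases.
\begin{enumerate}
\item[(A)] Either $|\nu|\le1/(2\Lambda)$ or $0\le\Re\lambda\le C\eps$. Here we set $\eta=0$.
\item[(B)] $\eps\ll\Re\lambda\ll1$. Here we set $\eta=\Re\lambda$.
\end{enumerate}

\begin{proposition}\label{p:transfer}
Let $\nu\to0$ satisfy (A) or (B). Let $(p,q)$ solve \eqref{ev}, and suppose that $\hat p=\re^{-\eta\tau}p$ and $\hat q=\re^{-\eta\tau}q/\eps$ obey
\begin{equation}\label{growth}
|\hat p|+|\hat q|\le C\re^{C\eps|\tau|},\qquad\tau\in\R .
\end{equation}
Along a subsequence there are constants $\chi_i,\theta_i\in\C$ such that, for each $i$ and with uniform convergence,
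\begin{align*}
&\hat p\to0,&&\eps\hat q/W'\to\chi_i&&\text{on }\Pi_i,\\
&\hat p-\theta_iP\to0,&&\hat q-g_j^-\chi_{i-1}-\theta_i(U-u_j^-)\to0&&\text{on }[\tau_i-N,\tau_i+N],
\end{align*}
where $j$ is the type of the jump at $\tau_i$. In case (A),
\[
\theta_i=\lim\Theta_j(\nu)\chi_{i-1},\qquad\chi_i=\lim M_j(\nu)\chi_{i-1}.
\]
In case (B), all $\chi_i$ and $\theta_i$ vanish.
\end{proposition}

\begin{proposition}\label{p:limit}
Along a subsequence, $A_2/\Lambda^2$ converges to a number $\mathcal A$, and $M(z/\Lambda)$ converges locally uniformly on $\{\Re z>-1\}$ to a function $\mathcal M(z)$. Suppose $\mathcal A\ge0$. Then $|\mathcal M(\ri\omega)|<1$ for real $\omega\ne0$, and $1-|\mathcal M(\ri\omega)|^2\ge\omega^4/C$ for small real $\omega$. If in addition $\Lambda\gg\eps^{-1/6}$, then $|\mathcal M(z)|<1$ for $\Re z>0$.
\end{proposition}

\begin{proposition}\label{p:outer}
Consider wave trains with $T=\tau_2-\tau_0$. If $\lambda\in\Sigma(\El)$ and $\Re\lambda\ge0$ along a sequence, then $\nu\to0$ and $\Re\lambda\to0$. For fixed $\eps$ and $c$, the set $\Sigma(\El)\cap\{\Re\lambda\ge-\eps\gamma/2\}$ is bounded.
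\end{proposition}

Propositions \ref{p:transfer} and \ref{p:limit} are proved in \S\ref{s:small}, and Proposition \ref{p:outer} in \S\ref{s:outer}.

\subsection{Proof of Theorem \ref{t:1}}

\paragraph{Nondegeneracy.}
Let $\eps$ be small and $\nu=0$. We claim that, for any wave train and over any of its periods $T'$, the only multiplier of \eqref{ev} with $\frac12\le|m|\le2$ is $m=1$, and that it is algebraically simple.

Write $\Psi_0=(P,W')$. If the claim fails along a sequence, there are solutions $\Psi\notin\C\Psi_0$ with $\Psi(\cdot+T')-m\Psi\in\C\Psi_0$ and $\frac12\le|m|\le2$. Let $\|\cdot\|_i$ be the supremum of $|p|+|q|/\eps$ over $[\tau_i,\tau_{i+1}]$. Let $d_i=\min_\kappa\|\Psi-\kappa\Psi_0\|_i>0$, attained at $\kappa_i$. If $T'$ contains $n$ jumps, then $d_i|m|^{-i/n}$ is periodic in $i$. Relabel so that it is maximal at $i=0$, and normalize $d_0=1$, $\kappa_0=0$.

Then $d_i\le2^{|i|}$. Since $|P(\tau_{i+1})|\ge1/C$, also $|\kappa_{i+1}-\kappa_i|\le C2^{|i|}$. Thus $\Psi$ satisfies \eqref{growth}. By Proposition \ref{p:transfer}, all $\chi_i$ and $\theta_i$ equal one number $\chi$. Hence $\|\Psi-\chi\Psi_0\|_0\to0$, contradicting $d_0=1$.

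\paragraph{Existence and uniqueness.}
Fix a small $\eps$ and an integer $n\ge1$. Let $\mathcal P_n$ be the set of pairs consisting of $\sigma\in(0,1/c_0]$ and a periodic solution that has a front at $\tau_0=0$ and admits the period $\tau_{2n}$. By Proposition \ref{p:shape}, the projection $\mathcal P_n\to(0,1/c_0]$ is proper. By nondegeneracy and the implicit function theorem for the $n$-th return map, it is a local homeomorphism. It is therefore a finite covering, and we count its sheets as $\sigma\to0$.

For $\sigma=0$ and small $\eps$, the planar system has exactly one periodic orbit in a fixed neighborhood of the singular relaxation cycle, and this orbit is hyperbolic \cite[Theorem 2.1]{KS}. By Proposition \ref{p:shape}, elements of $\mathcal P_n$ converge to it as $\sigma\to0$. The surface $P=f(U)-W$ is normally repelling for $\sigma^2P'=P-f(U)+W$. By Fenichel's theorem \cite{Fen}, it persists for small $\sigma$, contains all entire orbits near the cycle, and carries a $C^1$-small perturbation of the planar flow. So the cycle persists and is the only periodic orbit nearby.

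Each $\mathcal P_n$ thus has exactly one sheet. Since $\mathcal P_1\subset\mathcal P_n$, the two sets coincide. This proves (i) and shows that $T=\tau_2-\tau_0$. In particular $\Lambda\le CL$ by \eqref{ksize}.

\paragraph{Main formula.}
In case (A), every multiplier with $\frac12\le|m|\le C$ satisfies
\begin{equation}\label{mM}
m=M(\nu)+o(1).
\end{equation}
Indeed, normalize the Floquet solution so that $|p|+|q|/\eps$ has maximum $1$ on $[\tau_0,\tau_2]$, and apply Proposition \ref{p:transfer}. If $\chi_{-1}=0$, the solution tends to zero on $[\tau_0,\tau_2]$, which is impossible. So $m\to\chi_1/\chi_{-1}=\lim M(\nu)$.

Now let $\lambda\in\Sigma(\El_\rho)$ with $\Re\lambda\ge0$. By Proposition \ref{p:outer}, we are in case (A) or (B). In case (B) the function $|\hat p|+|\hat q|$ is periodic. Normalizing its maximum to $1$ contradicts Proposition \ref{p:transfer}. Hence $\Re\lambda=O(\eps)$, and \eqref{mM} gives (ii).

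\paragraph{Critical spectral curve.}
Choose $\varrho\in(0,\frac12)$, independent of $\eps$ and $c$, such that $|M(\nu)-1|\le\frac14$ for $|\nu|\le\varrho/\Lambda$. For such $\nu$ and small $\eps$, \eqref{mM} excludes multipliers on the circle $|m-1|=\frac12$. At $\nu=0$ exactly one multiplier lies inside this circle. Hence there is exactly one, $m(\nu)$, for all such $\nu$. It is analytic, it is real for real $\nu$, and $m-M\to0$ uniformly.

Define $\tilde A_n$ by $\log m(\nu)=-\tilde A_1\nu+\frac12\tilde A_2\nu^2+\cdots$. Cauchy's estimates give $\tilde A_n=A_n+o(\Lambda^n)$. Since $A_1>0$, we have $L+\tilde A_1\ge L/2$. The critical curve solves
\[
L\nu-\log m(\nu)=\ri\rho L,\qquad\lambda=c\nu,
\]
and differentiating twice gives the formulas in (iii). The root $\nu=0$ at $\rho=0$ is simple. The order of a root of the periodic Evans function equals the algebraic multiplicity of the eigenvalue \cite{Gardner}, so the eigenvalue is simple. Nondegeneracy excludes other unit multipliers at $\nu=0$. This proves (iii).

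\paragraph{Spectral stability.}
If $\deff<0$, the critical curve enters the right half-plane. Suppose instead that, along a sequence, $\deff\ge0$ and $0\ne\lambda\in\Sigma(\El_\rho)$ with $\Re\lambda\ge0$. Then $\tilde A_2\ge0$ and $\mathcal A\ge0$. By (ii), $\Re\nu=O(\eps)$ and $|M(\nu)|\ge1-o(1)$. Put $z=\Lambda\nu$.

If $|z|\to\infty$, then either both $k_j|\nu|\to\infty$ or both $\Re(\nu^2/\ell_j)\to-\infty$. So $\Theta_j(\nu)\to0$ and $M(\nu)\to\lim r_1r_2<1$, a contradiction.

If $z\to z_0\ne0$, then $|\mathcal M(z_0)|\ge1$. Here $\Re z_0\ge0$, with equality unless $\Lambda\gg\eps^{-1/6}$. This contradicts Proposition \ref{p:limit}.

If $z\to0$, the multiplier is $m(\nu)$, so $\log|m(\nu)|=L\Re\nu$. On the segment from $\ri\Im\nu$ to $\nu$ we have $\Re(m'/m)=-A_1+o(\Lambda)\le L/2$. Hence
\begin{equation}\label{axis}
\log|m(\ri\Im\nu)|\ge\tfrac12L\Re\nu\ge0 .
\end{equation}
The even analytic functions
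\[
F(\omega)=1-m(\ri\omega/\Lambda)\,m(-\ri\omega/\Lambda)=\tilde A_2\Lambda^{-2}\omega^2+F_4\omega^4+O(\omega^6)
\]
converge uniformly for $|\omega|\le\varrho$. By Proposition \ref{p:limit}, either $\mathcal A>0$ or $\lim F_4>0$. As $\tilde A_2\ge0$, in both cases $F>0$ on a fixed punctured real neighborhood of $0$. So \eqref{axis} forces $\Im\nu=0$ and then $\Re\nu=0$, a contradiction.

The distance statement in (iv) follows from Proposition \ref{p:outer}, because the spectrum is closed.\qed

\subsection{Proof of Theorem \ref{t:2}}\label{s:pf2}

Whenever $\mathcal A\ne0$, it gives the eventual sign of $\deff$. We compute it according to $K=\lim(c-c_*)\eps^{-1/3}\in[-\infty,\infty]$. The bounds on $G_j$ give $r_1^*<\frac12$, and
\begin{equation}\label{rbounds}
r_2^*>1\quad\Longrightarrow\quad G_1<\tfrac16,\quad G_2>\tfrac12,\quad r_1^*<\tfrac15,\quad r_2^*<2,\quad D<2 .
\end{equation}
For the last inequality, note that $G^2/(1-G)^2$ is increasing and superadditive, and equals $4$ at $G=\frac23$.

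\paragraph{The case $K=-\infty$.} Lemma \ref{l:airy}(i) gives
\begin{equation}\label{ktrig}
k_j\sim\frac{2\sqrt2\,c^2|\zeta|}{3\eps|g_j^-|}\gg\eps^{-1/6}.
\end{equation}
So $\mathcal A$ is a positive multiple of $\lim\sum_j\big((g_j^-)^{-2}-(g_j^+)^{-2}\big)$, which is positive by \eqref{gmono}.

\paragraph{The case $K\in\R$.} Here $k_j\asymp\eps^{-2/3}$ and $k_2/k_1\to\mathcal R(K)$. So $\mathcal A$ has the sign of
\begin{equation}\label{signK}
1-(r_1^*)^2-\big((r_2^*)^2-1\big)\mathcal R(K)^2 .
\end{equation}
This is positive if $r_2^*\le1$. Let $r_2^*>1$, so that $\vartheta_1<\vartheta_2$. For $K\le0$, monotonicity of $\Phi$ gives $\mathcal R(K)^2\le(G_1/G_2)^{4/3}<3^{-4/3}$. Then \eqref{signK} exceeds $\frac{24}{25}-3^{-1/3}>0$. For $K>0$, Lemma \ref{l:airy}(ii) shows that $\mathcal R$ increases strictly, and its limit is $1$. Thus \eqref{signK} decreases strictly to $-D$. It is always positive if $D\le0$. If $D>0$, it changes sign exactly once, at some $K_->0$.

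\paragraph{The case $K=+\infty$.} Now $k_1\sim k_2\sim k:=6c_*c^2/(c^2-c_*^2)^2$, and
\[
A_2=-Dk^2+H\eps^{-1/3}+o(\Lambda^2).
\]
If $D<0$, then $\mathcal A>0$. If $D=0$, then $\mathcal A>0$ provided $c-c_*\ge\delta\eps^{1/12}$. The function $k$ decreases in $c$, and $k\sim\frac32c_*(c-c_*)^{-2}$ as $c\to c_*$. So if $D>0$, then $\mathcal A$ has the sign of $\lim(c-c_*)\eps^{-1/12}-K_+$.

\medskip
These cases prove all the sign statements. In the unstable window, $\mathcal A<0$ gives $|\mathcal M(\ri\omega_0)|>1$ for some $\omega_0\in(0,\varrho)$. There $\Lambda/L\to0$, so the equation $\log|m(\ri\omega_0/\Lambda+t/L)|=t$ has a real root $t\to\log|\mathcal M(\ri\omega_0)|>0$. This yields spectrum with $\Re\lambda=t/T\asymp\eps$. The upper bound is Theorem \ref{t:1}(ii).\qed

\section{The eigenvalue problem for small $\nu$}\label{s:small}

To prove Proposition \ref{p:transfer} it suffices to treat one jump and the plateau before it. We take the front at $\tau_0=0$ and drop the index $j=1$. The back follows by reflection, which changes $g$ only by a constant and preserves its signs on the outer branches. Let $U_0$ be the front of speed $c_\infty$, and put
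\[
\tau_a=\tfrac12\tau_{-1},\qquad\tau_*=-N,\qquad I=[\tau_a,\tau_*].
\]

\subsection{Estimates away from the take-off point}

\begin{lemma}\label{l:hyp}
Under the hypotheses of Proposition \ref{p:transfer}:
\begin{enumerate}
\item[(a)] $\hat p'$ and $\hat p''$ obey the bound \eqref{growth}, and $\hat p\to\theta P_0$ in $C^1_{\rm loc}$ for some $\theta\in\C$;
\item[(b)] $|\hat p|\le C\big(\eps+\re^{-(\tau-\tau_{-1})/C}\big)$ on $[\tau_{-1},\tau_a]$;
\item[(c)] for fixed $\delta>0$, we have $\hat p=\eps\hat q/f'(U)+o(\eps)$ and $\hat p'=o(\eps)$ on $[\tau_{-1}+\delta/\eps,-\delta/\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The growth bound lets us integrate the first equation of \eqref{ev} from $+\infty$:
\begin{equation}\label{psmooth}
p'(\tau)=\int_0^\infty\re^{-(1+2\sigma\nu)s}\,\big((f'(U)+\nu^2)p-q\big)(\tau+\sigma^2s)\de s .
\end{equation}
This gives the derivative bounds. A limit of $\hat p$ is a bounded solution of the variational equation along $U_0$. Since $f'(u^+)<0$, such solutions are multiples of $P_0$. This proves (a).

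Kato's inequality gives, in the sense of distributions,
\[
|p|'\le(\sigma\partial_\tau-\Re\nu)^2|p|+f'(U)|p|+|q| .
\]
On an interval $[s_1,s_2]\subset[\tau_{-1},0]$ where $f'(U)\le-1/C$, comparison with exponentials yields
\[
|\hat p|\le C'\big(\eps+\re^{-(\tau-s_1)/C'}+\re^{-(s_2-\tau)/C'}\big).
\]
With Proposition \ref{p:shape} this gives (b), and it bounds $\hat p/\eps$ on the intervals in (c). By \eqref{psmooth} the derivatives of $\hat p/\eps$ are bounded there too. Limits of translates of $\hat p/\eps$ are bounded solutions of $\sigma^2v''-v'+f'v=\hat q$, where $f'<0$ and $\hat q$ are now constants. Such solutions equal $\hat q/f'$, which proves (c).
\end{proof}

The lemma applies in particular to $(P,W')$.

\subsection{Factorization ahead of the jump}\label{s:fact}

On $I$ define $b_\nu$ and $y$ by
\begin{equation}\label{ric}
\sigma^2b_\nu'=f'(U)-b_\nu+(\sigma b_\nu-\nu)^2,\qquad y=(1+2\sigma\nu-\sigma^2b_\nu)p-\sigma^2p'.
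\end{equation}
For every $\nu$, the initial value $b_\nu(\tau_a)$ is the negative root of $b-\sigma^2b^2=f'(U(\tau_a))$. Write $b=b_0$ and $Y=(1-\sigma^2b)P-\sigma^2P'$. Direct differentiation gives
\begin{equation}\label{yeq}
y'=b_\nu y-q,\qquad Y'=bY-W'.
\end{equation}

\paragraph{The case $\nu=0$.}
On $I$ we have $f'(U)\le o(1)$ and $-W'\asymp\eps$. Constant barriers show that $b$ exists and that $-C\le b\le o(1)$. Lemma \ref{l:hyp}(c) gives $Y(\tau_a)\asymp\eps$, so $\eps/C\le Y\le C$ on $I$.

At a zero of $P$ we would have $\sigma^2P'=-Y<0$. Since $P(\tau_*)>0$, it follows that $P>0$ on $I$. From
\begin{equation}\label{bpp}
\sigma^2b''+(1-2\sigma^2b)b'=f''(U)P>0,\qquad b'(\tau_a)=0,
\end{equation}
we see that $b$ is increasing. In particular $b\le f'(U)/C$ wherever $f'(U)<0$. Write $b_\pm=\max\{\pm b,0\}$. Since $Y'\ge bY$, we have $\int_Ib_+\le C|\log\eps|$.

By \eqref{yeq}, for each $\tau\in I$ the measure
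\[
\pi_\tau(\mathrm ds)=\frac1{Y(\tau)}\exp\Big(\int_s^\tau b\Big)\big(-W'(s)\de s+Y(\tau_a)\delta_{\tau_a}(\mathrm ds)\big)
\]
is a probability measure on $[\tau_a,\tau]$. With $B=B(s,\tau)=\int_s^\tau b_-$, we claim that
\begin{equation}\label{moment}
\int\re^{B/2}\de\pi_\tau\le C .
\end{equation}
To see this, let $s_0$ be the last point of $[\tau_a,\tau]$ where $b\le0$. For $s\ge s_0$ we have $B=0$. For $s<s_0$, monotonicity gives $\frac12\int_s^{s_0}b\le\int_{(s+s_0)/2}^{s_0}b$. Substituting $(s+s_0)/2$ for $s$ shows that the factor $\re^{B/2}$ at most doubles $\int_{\tau_a}^\tau\exp(\int_s^\tau b)\de s$. If $\tau\ge\tau_a+1$, the atom contributes at most a constant times the contribution of $[\tau_a,\tau_a+1]$. Otherwise $B$ is bounded. This proves \eqref{moment}.

The next proposition contains all that we need about the fold. It is proved in \S\ref{s:fold}.

\begin{proposition}\label{p:fold}
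\begin{enumerate}
\item[(a)] For every $\delta>0$ and all $s\le\tau$ in $I$, we have $\eps^{1/3}(\tau-s)\le C_\delta+\delta B(s,\tau)$.
\item[(b)] If $c_\infty>c_*$, then $b(\tau_*)\to0$ and $Y(\tau_*)\sim P(\tau_*)$. If $c_\infty=c_*$, then $Y(\tau_*)\sim\ell^2\Phi(\zeta/\ell)/S$.
\item[(c)] If $\zeta/\ell\to+\infty$, the law of $t=\ell(\tau_*-s)$ under $\pi_{\tau_*}$ converges weakly to the law with density $\Ai(t-\Omega_0)^2/\Ai'(-\Omega_0)^2$ on $(0,\infty)$.
\end{enumerate}
\end{proposition}

\paragraph{Small complex $\nu$.}
The difference $h=b_\nu-b$ solves
\[
\sigma^2h'=\nu^2-2\sigma\nu b-(1+2\sigma\nu-2\sigma^2b-\sigma^2h)h,\qquad h(\tau_a)=0 .
\]
While $h$ is small, the bracket has real part at least $\frac12$. So $h$ exists on $I$ and $|h|\le C|\nu|$. The same equation gives $\sigma^2|h-\nu^2|'\le-\frac12|h-\nu^2|+C|\nu|(|b|+|\nu|^2)$. Hence
\begin{equation}\label{hexp}
\int_s^\tau|h-\nu^2|\le C|\nu|\Big(1+\int_s^\tau|b|+|\nu|^2(\tau-s)\Big).
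\end{equation}
If $\nu=O(\eps^{1/6})$, then Proposition \ref{p:fold}(a) and the bound on $\int b_+$ turn this into
\begin{equation}\label{hsmall}
\int_s^\tau h=\nu^2(\tau-s)+o(1)(1+B),\qquad|\nu|^2(\tau-s)\le C+\tfrac18B .
\end{equation}
If $\Re\lambda\ge0$, then $\tilde b=\Re(b_\nu-\lambda)$ satisfies $\sigma^2\tilde b'\le f'(U)-\tilde b+\sigma^2\tilde b^2$. Comparison with $b$ gives
\begin{equation}\label{dom}
\Re h\le\Re\lambda\quad\text{on }I.
\end{equation}

\begin{lemma}\label{l:plateau}
Uniformly on $\Pi_{-1}$, we have $\hat p\to0$ and $\eps\hat q/W'\to\chi$ for a constant $\chi$. The ratio $\mathcal J=y(\tau_*)/Y(\tau_*)$ is bounded. In case (B), $\chi=0$ and $\mathcal J\to0$. In case (A), if $k\nu$ is bounded, then $\mathcal J=J(\nu^2/\ell)\chi+o(1)$.
\end{lemma}

\begin{proof}
Put $\psi=\eps\hat q/W'$ on $(\tau_a,\tau_*]$ and $\psi(\tau_a)=\re^{-\eta\tau_a}y(\tau_a)/Y(\tau_a)$. This function is bounded. By Lemma \ref{l:hyp}(c), its jump at $\tau_a$ is $o(1)$. Variation of constants in \eqref{yeq} reads
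\begin{equation}\label{avg}
\re^{-\eta\tau}\frac{y(\tau)}{Y(\tau)}=\int\exp\Big(\int_s^\tau(h-\eta)\Big)\psi(s)\,\pi_\tau(\mathrm ds).
\end{equation}
The right side is bounded on $I$. This follows from \eqref{dom} if $0\le\Re\lambda\le\eta+C\eps$, and from \eqref{hsmall} and \eqref{moment} if $|\nu|\le1/(2\Lambda)$.

The definition of $y$ now gives $\sigma^2|\hat p|'\ge\frac12|\hat p|-CY$. Integrating this inequality and the definition of $Y$, we find
\[
\int_s^{\tau_*}|\hat p|\le C\big(|\hat p(\tau_*)|+U(\tau_*)-U(s)+P(s)\big).
\]
Take $s=-\delta/\eps$ and recall Lemma \ref{l:hyp}(a),(b). We see that the integral of $|\hat p|$ over the two end pieces of $\Pi_{-1}$ of length $\delta/\eps$ has an upper limit that vanishes as $\delta\to0$. As $\hat p$ is uniformly Lipschitz, and is $O(\eps)$ between the end pieces, $\hat p\to0$ uniformly on $\Pi_{-1}$.

Next use $\hat q'=\hat p-(\eta+\eps\gamma)\hat q$. In case (A), both $\hat q$ and $W'/\eps$ vary little on the end pieces. Between them, both solve $v'=\eps(1/f'(U)-\gamma)v+o(\eps)$. So their ratio converges to a constant $\chi$. In case (B), $\hat p=O(\eps)$ and $\eta\gg\eps$ force $\hat q\to0$ between the end pieces, and then also on the final piece. So $\psi\to0$ on $I$, and $\mathcal J\to0$ by \eqref{avg}. On the initial piece, the convergence $\hat q\to0$ follows once $\hat q(\tau_{-1}+N)\to0$. This is supplied by \S\ref{s:match} applied to the preceding jump; that argument uses the convergence on $I$ only.

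It remains to evaluate $\mathcal J$ in case (A). If $\nu=o(\eps^{1/6})$, then $\int_s^{\tau_*}h=o(1)(1+B)$, so $\mathcal J\to\chi$ by \eqref{moment}. Otherwise, boundedness of $k\nu$ and \eqref{ksize} force $\zeta/\ell\to+\infty$, and Proposition \ref{p:fold}(c) applies.

If $|\nu|\asymp\eps^{1/6}$, then \eqref{hsmall} and \eqref{moment} give uniform integrability in \eqref{avg}, and the claim follows. If $|\nu|\gg\eps^{1/6}$, then $\Re\nu=O(\eps)$ and $\Re(\nu^2/\ell)\to-\infty$. By \eqref{hexp}, the integral of $\Re h$ over $[\tau_*-2\delta/\ell,\tau_*-\delta/\ell]$ tends to $-\infty$ for each fixed $\delta$. Here we use that $\int|b|$ is bounded on this interval; see \eqref{bairy} below. Elsewhere $\Re h\le C\eps$. So the bounded integrand in \eqref{avg} tends to zero for $t\ge2\delta$. The limit law has no atom at $t=0$, so $\mathcal J\to0$. Also $J(\nu^2/\ell)\to0$.
\end{proof}

\subsection{Matching at the jump: proof of Proposition \ref{p:transfer}}\label{s:match}

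Integrating the equations for $\hat q$ and $W'$ from $\tau_*$ gives, locally uniformly,
\begin{equation}\label{qjump}
\hat q\to g^-\chi+\theta(U_0-u^-),\qquad W'/\eps\to g^-+U_0-u^- .
\end{equation}
We claim that
\begin{equation}\label{match}
(1+k\nu)\theta=\mathcal J'+o(1+k|\nu|),\qquad
\mathcal J'=\begin{cases}\chi,&c_\infty<c_*,\\ \mathcal J,&c_\infty\ge c_*.\end{cases}
\end{equation}

First let $c_\infty>c_*$. Then $k$ is bounded. At $\tau_*$ we have $p/P\to\theta$ and $p'/P\to0$, because $P_0'/P_0\to0$ at $-\infty$. Proposition \ref{p:fold}(b) gives $\mathcal J\to\theta$, which is \eqref{match}.

Now let $c_\infty\le c_*$. The Wronskian $\mathcal W=Pp'-P'p$ satisfies
\[
\sigma^2\mathcal W'-\mathcal W=Pq-W'p+2\sigma\nu Pp'-\nu^2Pp,\qquad Py-Yp=(2\sigma\nu-\sigma^2h)Pp-\sigma^2\mathcal W .
\]
Multiply the first identity by $\re^{-c^2\tau}$ and integrate over $[\tau_*,\infty)$. By \eqref{qjump}, $(Pq-W'p)/\eps\to g^-(\chi-\theta)P_0$. Moreover $\re^{c^2N}P_0(-N)^2\to0$, and $\int2\sigma\re^{-c^2\tau}P_0P_0'=c\int\re^{-c^2\tau}P_0^2$. Dominated convergence gives
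\begin{equation}\label{wronski}
\re^{c^2N}(Py-Yp)(\tau_*)=\nu\theta c\int_\R\re^{-c^2\tau}P_0^2-\eps|g^-|(\chi-\theta)\int_{-N}^\infty\re^{-c^2\tau}P_0+o(|\nu|+\eps).
\end{equation}

If $c_\infty<c_*$, then $b\le-1/C$ on $I$, so $Y(\tau_*)$ and $y(\tau_*)$ are $O(\eps)$. Since $\mu>c_\infty^2$, the left side of \eqref{wronski} is $o(\eps)$. Now \eqref{mel} and \eqref{ktrig} give \eqref{match}.

If $c_\infty=c_*$, then $\re^{c^2N}P(\tau_*)$ tends to the limit in \eqref{mel}, and the last integral in \eqref{wronski} is $O(N)$. By Proposition \ref{p:fold}(b), $k\sim c_*S/(3Y(\tau_*))$. It also gives $N\eps=o(Y(\tau_*))$, since $\ell^2\Phi(\zeta/\ell)/\eps\to\infty$ and $N$ grows slowly. Dividing \eqref{wronski} by $\re^{c^2N}P(\tau_*)Y(\tau_*)$ gives \eqref{match}.

In both (A) and (B) we have $|1+k\nu|\ge(1+k|\nu|)/C$. In case (B), \eqref{match} therefore gives $\theta=0$, and \eqref{qjump} gives $\hat q\to0$ on $[-N,N]$.

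In case (A), $J(\nu^2/\ell)$ is bounded. If $k|\nu|\to\infty$, then $\theta=0$ and $\Theta(\nu)\to0$. If $k\nu$ is bounded, then $\mathcal J'=J(\nu^2/\ell)\chi+o(1)$. For $c_\infty\ge c_*$ this is Lemma \ref{l:plateau}, and for $c_\infty<c_*$ it holds because $\nu=O(\eps)$. So in every case $\theta=\lim\Theta(\nu)\chi$. Finally, \eqref{qjump} at $\tau=N$ shows that the phase on the next plateau is
\[
\lim\frac{g^-\chi+\theta(g^+-g^-)}{g^+}=\lim\big((1+r)\theta-r\chi\big).
\]
This completes the proof.\qed

\subsection{Analysis of the main formula: proof of Proposition \ref{p:limit}}

Let $\kappa_j=\lim k_j/\Lambda\in[0,1]$ and $\beta_j=\lim(\ell_j\Lambda^2)^{-1}$, and write $r_j$ for its limit. Then
\[
\mathcal M(z)=\prod_{j=1}^2\Big((1+r_j)\frac{J(\beta_jz^2)}{1+\kappa_jz}-r_j\Big).
\]

\paragraph{The case $\Lambda\gg\eps^{-1/6}$.} Here $\beta_j=0$ and $\kappa_j>0$, and
\[
1-|\mathcal M(\ri\omega)|^2=\frac{\mathcal A\omega^2+(1-r_1^2r_2^2)\kappa_1^2\kappa_2^2\omega^4}{(1+\kappa_1^2\omega^2)(1+\kappa_2^2\omega^2)} .
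\]
The assertions on the imaginary axis follow from \eqref{gmono}. The function $\mathcal M$ is rational and bounded in the right half-plane, so the maximum principle gives the last assertion.

\paragraph{The case $\Lambda\asymp\eps^{-1/6}$.} By \eqref{ksize}, $\zeta/\ell_j\to+\infty$. So $r_j=r_j^*$, $\kappa_1=\kappa_2=\kappa$, and $\beta_j>0$. For $\omega\ne0$ put
\[
s=\kappa^2\omega^2,\qquad a_j=(1+r_j)J(-\beta_j\omega^2)-r_j\in(-r_j,1),\qquad\alpha_j=\tfrac23\Omega_0(1+r_j)\beta_j\omega^2 .
\]
Then
\[
|\mathcal M(\ri\omega)|^2=\prod_{j=1}^2\frac{a_j^2+r_j^2s}{1+s},\qquad\mathcal A\omega^2=2(\alpha_1+\alpha_2)-Ds .
\]
Since $1-|\mathcal M(\ri\omega)|^2=\mathcal A\omega^2+O(\omega^4)$, the quartic bound needs proof only when $\mathcal A=0$, and then $Ds>0$.

If $r_2\le1$, both factors are less than $1$. So assume $r_2>1$ and recall \eqref{rbounds}. If $a_1\le\frac12$, the first factor is at most $\frac14$ and the second is less than $4$. So assume also $a_1>\frac12$, which includes all small $\omega$.

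Lemma \ref{l:airy}(iii) gives $1-\alpha_j\le a_j\le(1+\alpha_j)^{-1}$. The inequality of arithmetic and geometric means gives
\[
\frac{\alpha_1}{\alpha_2}=\frac{1-G_2}{1-G_1}\Big(\frac{G_2}{G_1}\Big)^{1/3}\ge\frac{\frac16+\frac16+G_1}{(2G_1)^{1/3}}\ge\Big(\frac38\Big)^{1/3}>\frac1{\sqrt2}.
\]
Hence $\alpha_1<1$ and $\alpha_2<\sqrt2$. It follows that $|a_j|\le(1+\alpha_j)^{-1}$ for both $j$. With $t_j=2\alpha_j$ we obtain
\begin{equation}\label{Mbound}
|\mathcal M(\ri\omega)|^2\le(1+s)^{-2}\prod_{j=1}^2\Big(\frac1{1+t_j}+r_j^2s\Big).
\end{equation}
If $Ds\le0$, the right side is less than $(1+r_1^2s)(1+r_2^2s)/(1+s)^2\le1$.

If $Ds>0$, we use $\mathcal A\ge0$ to decrease $t_1,t_2$ by a common factor until $t_1+t_2=Ds$. This preserves \eqref{Mbound}. Now $t_2\le\frac35Ds$ and $r_1<r_2$, so $r_1^2t_1+r_2^2t_2\le\frac35(D+2)Ds$. With $Q=(1+t_1)(1+t_2)\ge1+Ds$ we find
\begin{align*}
Q(1+s)^2\big(1-|\mathcal M(\ri\omega)|^2\big)&\ge Q(1+2s)+Q(1-r_1^2r_2^2)s^2-1-(D+2)s-s(r_1^2t_1+r_2^2t_2)\\
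&\ge\big(\tfrac{21}{25}+\tfrac45D-\tfrac35D^2\big)s^2\ge\tfrac1{25}s^2,
\end{align*}
because $r_1r_2<\frac25$ and $0<D<2$. This proves both assertions.\qed

\section{Passage near the fold points}\label{s:fold}

We prove Proposition \ref{p:fold}. If $c_\infty<c_*$, then $b\le-1/C$ on $I$ and (a) is immediate. So assume $c_\infty\ge c_*$.

\subsection{A center coordinate}

Let $I'=[\tau_c,\tau_*]$, where $\tau_c=-\delta/\eps$ and $\delta\to0$ sufficiently slowly. On $I'$ we have $U\to u_\lf$ and $-W'\sim\eps|g^-|$. For fixed $\delta$, \eqref{bpp} and Lemma \ref{l:hyp}(c) give $b'(\tau_c)=O(\eps)$. The slow choice of $\delta$ therefore yields
\begin{equation}\label{entry}
b(\tau_c)\to0,\qquad u_\lf-U(\tau_c)\gg\ell,\qquad Y(\tau_c)\sim\frac{\eps|g^-|}{2S\,(u_\lf-U(\tau_c))}.
\end{equation}
Since $b$ is increasing and $b\le o(1)$, we have $b\to0$ on $I'$. Then \eqref{yeq} shows that $Y\gg\eps$ and $Y'/Y\to0$ on $I'$.

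We split off the strongly growing part of $P$. Write $P=P_{\rm c}+P_{\rm s}$, where
\[
\sigma^2P_{\rm c}'=(1-\sigma^2b)P_{\rm c}-Y,\qquad P_{\rm c}(\tau_*)=Y(\tau_*).
\]
The ratio $v=P_{\rm c}/Y$ solves $\sigma^2v'=(1+o(1))v-1$ with $v(\tau_*)=1$. So $P_{\rm c}\sim Y$ uniformly on $I'$. The remainder $P_{\rm s}$ solves the homogeneous equation. Put
\[
X_{\rm s}=\int_{\tau_c}^\tau P_{\rm s},\qquad X=U-u_\lf-X_{\rm s}.
\]
Then $X'=P_{\rm c}$ and
\begin{equation}\label{strong}
|P_{\rm s}|+|X_{\rm s}|\le C|P_{\rm s}(\tau_*)|\,\re^{-c_0^2(\tau_*-\tau)/2},\qquad |P_{\rm s}(\tau_*)|\le C(|P|+|P'|)(\tau_*)\to0 .
\end{equation}
We have $f'(U)=(2S+o(1))(X+X_{\rm s})$. The Riccati equation for $b$ can be written as
\[
b=\frac{f'(U)}{1-\sigma^2b}+\big(\log(1-\sigma^2b)\big)' .
\]
Since $\int_{I'}|X_{\rm s}|\to0$, it follows that
\begin{equation}\label{bX}
b=(2S+o(1))X+e',\qquad\text{where } e\to0\text{ uniformly on }I'.
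\end{equation}

Set $\hat X=SX/\ell$ and $\hat Y=S\re^{-e}Y/\ell^2$. Equation \eqref{yeq} becomes
\[
\hat X'=(1+o(1))\,\ell\hat Y,\qquad\frac{\mathrm d\hat Y}{\mathrm d\hat X}=(2+o(1))\hat X+\frac{1+o(1)}{\hat Y}.
\]
By \eqref{entry}, $\hat Y\sim\Phi(\hat X)$ at $\tau_c$. For small fixed $\kappa\ne0$, the function $\Phi_\kappa=(1+\kappa)\Phi$ satisfies
\[
\Phi_\kappa'(x)-2x-\frac1{\Phi_\kappa(x)}=\kappa\Big(\Phi'(x)+\frac1{(1+\kappa)\Phi(x)}\Big).
\]
Since $\Phi'>0$ and $2|x|\le\Phi'+1/\Phi$, this defect dominates the error terms. So $\Phi_\kappa$ is an upper barrier for $\kappa>0$ and a lower barrier for $\kappa<0$. We conclude that, uniformly on $I'$,
\begin{equation}\label{track}
Y\sim\ell^2\Phi(\hat X)/S,\qquad\hat X'\sim\ell\,\Phi(\hat X).
\end{equation}

As $1/\Phi$ is integrable at $+\infty$, the time spent in $\{\hat X\ge-K\}$ is at most $C_K/\ell$ for each $K>0$. At $\tau_*-(C_K+1)/\ell$ the term $X_{\rm s}$ is negligible by \eqref{strong}, so $f'(U)\le-K\ell$ there. Hence $b\le-K\ell/C$ at that time and at all earlier times. This proves (a).

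\subsection{The exit point}

If $c_\infty>c_*$, then $P'/P\to0$ at $\tau_*$, so $Y(\tau_*)\sim P(\tau_*)\sim P_0(-N)\gg\ell^2$. This proves (b) in that case. By \eqref{track}, it also gives $\hat X(\tau_*)\to+\infty$.

Let $c_\infty=c_*$. We locate the exit point with the coordinate $Z$ from \eqref{Z}. The smaller root of the quadratic $R$ is
\[
u_\lf+X_{\rm e}=\bar u+\frac c{3\sqrt2}-\sqrt{\frac{S^2}3-\frac{c^2}6},\qquad X_{\rm e}=\Big(\frac{\sqrt2}3+o(1)\Big)(c-c_*)=(1+o(1))\frac\zeta S .
\]
Moreover $u_c-u_\lf=O(X_{\rm e})$ and $f(u_c)-f(u_\lf)=O(X_{\rm e}^2)$. Put
\[
\varsigma=|X(\tau_*)|+|X_{\rm e}|+\ell,\qquad\tau_b=\tau_*-\varsigma^{-1/2}\in I' .
\]
The critical front decays exponentially, so $\varsigma\le C\re^{-N/C}$. In particular $N\le\varsigma^{-1/2}$.

By \eqref{track} and the monotonicity of $\Phi$, both $Y$ and $X'$ are $O(\varsigma^2)$ on $I'$. Hence $X(\tau_b)=X(\tau_*)+o(\varsigma)$. At $\tau_b$ the terms in \eqref{strong} are $O(\varsigma^3)$, so $P(\tau_b)=O(\varsigma^2)$ and
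\begin{equation}\label{Zb}
Z(\tau_b)=-(c_*^2+o(1))\big(X(\tau_*)-X_{\rm e}\big)+o(\varsigma).
\end{equation}

By \eqref{tw}, $W=f(U)-Y-\sigma^2bP$. This gives $W-f(u_c)=O(\varsigma^2)$ at $\tau_b$. Since $\eps\le C\varsigma^3$, the same bound holds on $[\tau_b,\varsigma^{-1/2}]$. We integrate \eqref{Z} backward over this interval. On $[0,\varsigma^{-1/2}]$ we have $U-u_c\ge\bar u-u_c\ge1/C$, so $Z(0)=O(\varsigma^2)$. On $[\tau_b,0]$ the function $U$ increases, so $U-u_c\ge-C\varsigma$. This interval has length at most $2\varsigma^{-1/2}$, and therefore $Z(\tau_b)=O(\varsigma^{3/2})$.

Comparing with \eqref{Zb} gives $X(\tau_*)=X_{\rm e}+o(\varsigma)$, that is,
\[
\hat X(\tau_*)=\zeta/\ell+o(1+|\zeta|/\ell).
\]
Now (b) follows from \eqref{track} and Lemma \ref{l:airy}(i).

\subsection{The Airy density}

Suppose $\zeta/\ell\to+\infty$. In both cases above, $\hat X(\tau_*)\to+\infty$. Integrating \eqref{track} backward gives
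\[
\hat X(\tau_*-t/\ell)\to\frac{\Ai'(t-\Omega_0)}{\Ai(t-\Omega_0)}
\]
locally uniformly for $t>0$. By \eqref{bX}, in the same sense,
\begin{equation}\label{bairy}
\exp\Big(\int_{\tau_*-t/\ell}^{\tau_*-1/\ell}b\Big)\to\frac{\Ai(t-\Omega_0)^2}{\Ai(1-\Omega_0)^2}.
\end{equation}
Since $b$ changes sign at most once, this also bounds $\int|b|$ over compact ranges of $t$.

The left side of \eqref{bairy} is log-concave in $t$, because $b$ is increasing. Together with the convergence, this bounds it by $C\re^{-t}$ on its whole domain. So the atom of $\pi_{\tau_*}$ is negligible, and dominated convergence proves (c).\qed

\section{The spectrum away from the origin}\label{s:outer}

We prove Proposition \ref{p:outer}. Let $(p,q)$ be a Floquet solution associated with $\lambda\in\Sigma(\El)$, where $\eta:=\Re\lambda\ge-\eps\gamma/2$. Put $(\check u,\check w)=\re^{-\lambda\tau}(p,q)$. Both components have periodic modulus, and
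\[
\check u'+\lambda\check u=\sigma^2\check u''+f'(U)\check u-\check w,\qquad\check w'+\lambda\check w=\eps(\check u-\gamma\check w).
\]
An energy estimate over one period, and evaluation at the maximum of $|\check w|$, give
\begin{gather}
\eta\|\check u\|_2^2+\sigma^2\|\check u'\|_2^2+(\gamma+\eta/\eps)\|\check w\|_2^2=\int_0^Tf'(U)|\check u|^2,\label{energy}\\
(\eta+\eps\gamma)\|\check w\|_\infty\le\eps\|\check u\|_\infty .\label{wmax}
\end{gather}
In particular $\eta\le\max f'$ and $\|\check w\|_\infty\le2\|\check u\|_\infty/\gamma$.

\paragraph{Compactness.}
Translate and normalize so that $\check u(0)=\|\check u\|_\infty=1$. The function $v(x,t)=\re^{\nu x}p(t-\sigma x)$ satisfies $|v|\le\re^{\eta t}$ and $|v_t-v_{xx}|\le C\re^{\eta t}$. Interior parabolic estimates give locally uniform H\"older bounds on $v$. Since $v(x,\sigma x)=\re^{\nu x}$, it follows that $|\nu|\le C$. This proves the last assertion of the proposition. It also shows that $p=v(0,\cdot)$ is locally precompact.

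\paragraph{A resolvent bound.}
Suppose now that $\eta\ge0$ and that $(\nu,\eta)$ tends to a limit other than $(0,0)$. We claim that
\begin{equation}\label{res}
\|\check u\|_\infty\le C\|\check w\|_\infty .
\end{equation}
If not, we pass to the limit and keep the same letters for limiting quantities. We obtain a solution of
\[
p'=(\sigma\partial_\tau-\nu)^2p+f'(V)p,\qquad p(0)=1,\qquad|p|\le\re^{\eta\tau}.
\]
By Proposition \ref{p:shape}, $V$ is a constant on a closed outer branch, a front, or a back. In each case $f'(V(\pm\infty))\le0$.

If $\sigma=0$, then $\nu$ is imaginary and $\nu^2-\eta<0$. So $\re^{-\eta\tau}p=\exp\int_0^\tau(\nu^2-\eta+f'(V))$ is unbounded as $\tau\to-\infty$, a contradiction.

If $\sigma>0$, then $\lambda\ne0$, and $\check u$ is a bounded solution of $\sigma^2\check u''-\check u'+f'(V)\check u=\lambda\check u$. The characteristic exponents at $\pm\infty$ are $\frac12c^2(1\pm\sqrt{1+z})$, where $z=4\sigma^2(\lambda-f')$ is nonzero and $\Re z\ge0$. One has negative real part and the other has real part greater than $c^2$. This excludes constant $V$.

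For a front or a back, $\re^{-c^2\tau/2}\check u$ is then an $L^2$-eigenfunction of the self-adjoint operator $\sigma^2\partial_\tau^2-c^2/4+f'(V)$. Its eigenvalue $\lambda$ must be real, hence positive. But $\re^{-c^2\tau/2}|V'|$ is a positive solution at $\lambda=0$, so the operator is nonpositive. This contradiction proves \eqref{res}.

\paragraph{Conclusion.}
By \eqref{res} and \eqref{wmax}, $\eta=O(\eps)$. Hence $|\check w|$ has Lipschitz constant at most $C\eps\|\check w\|_\infty$, and so $\|\check w\|_2^2\ge\|\check w\|_\infty^2/(C\eps)$. On the other hand, Proposition \ref{p:shape} gives $\int_0^Tf'(U)_+=o(1/\eps)$. By \eqref{res}, the right side of \eqref{energy} is at most $o(1/\eps)\|\check w\|_\infty^2$. As $\gamma>0$, this is a contradiction. Therefore $(\nu,\eta)\to(0,0)$.\qed

\appendix
\section{Properties of the functions $\Phi$ and $J$}\label{s:airy}

We use the following facts from \cite[Chapter 9]{DLMF}. The zeros $-\Omega_n$ of $\Ai$ are real, and its Hadamard product gives $-(\log\Ai)''(s)=\sum_{n\ge0}(s+\Omega_n)^{-2}$. Moreover $\Ai'(s)/\Ai(s)=-\sqrt s-1/(4s)+O(s^{-5/2})$ as $s\to\infty$.

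\begin{lemma}\label{l:airy}
\begin{enumerate}
\item[(i)] $\Phi$ is well defined and positive, and $\Phi'(x)=2x+1/\Phi(x)>0$. Also $\Phi(x)\sim1/(2|x|)$ as $x\to-\infty$, and $\Phi(x)\sim x^2$ as $x\to+\infty$.
\item[(ii)] $E(x)=x\Phi'(x)/\Phi(x)$ is strictly increasing on $[0,\infty)$.
\item[(iii)] $J(0)=1$ and $J'(0)=\frac23\Omega_0$. For $y\ge0$, we have $1-\frac23\Omega_0y\le J(-y)\le\big(1+\frac23\Omega_0y\big)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>-\Omega_0$, the function $x=\Ai'(s)/\Ai(s)$ satisfies
\[
-\frac{\mathrm dx}{\mathrm ds}=x^2-s=\sum_{n\ge0}(s+\Omega_n)^{-2}.
\]
So $x$ decreases from $+\infty$ to $-\infty$, and $\Phi=x^2-s$ is positive with negative $s$-derivative. This and the expansion above give (i).

For $x>0$ we have $\Phi(x)-x^2=\Phi(0)+\int_0^x1/\Phi>x/\Phi(x)$. Hence $0<E<2$. With $n(x)=x^2/\Phi(x)$, one computes
\[
xn'=n(2-E),\qquad xE'=2n(1+E)+E(1-2E).
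\]
We have $E'(0)=\Phi(0)^{-2}>0$. At a first positive zero of $E'$ we would get $x^2E''=2n(2-E)(1+E)>0$, which is impossible. This proves (ii).

The functions $\Ai^2$ and $s\Ai^2$ have the primitives $s\Ai^2-\Ai'^2$ and $\frac13(\Ai\,\Ai'-s\Ai'^2+s^2\Ai^2)$. So the weight in the definition of $J$ is a probability density with mean $\frac23\Omega_0$. The lower bound in (iii) follows from convexity.

This density is log-concave. Its difference from the exponential density of the same mean is therefore nonnegative on a bounded interval and nonpositive outside it. The difference integrates affine functions to zero. Subtracting from $\re^{-yt}$ its affine interpolant at the ends of that interval shows that $J(-y)$ is at most the Laplace transform of the exponential density. This is the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdR} J.~Alexopoulos and B.~de Rijk. Nonlinear stability of periodic wave trains in the FitzHugh--Nagumo system against fully nonlocalized perturbations. \emph{J. Differential Equations} 457 (2026), 114013.

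\bibitem{AW} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{ACRS} M.~Avery, P.~Carter, B.~de Rijk, and A.~Scheel. Diffusive synchronization of phase waves in the FitzHugh--Nagumo system. arXiv:2601.05377 (2026).

\bibitem{fronts} M.~Avery, P.~Carter, B.~de Rijk, and A.~Scheel. Spectral stability of pattern-forming fronts in the FitzHugh--Nagumo system. arXiv:2612.13431 (2026).

\bibitem{BE} G.~Bordiougov and H.~Engel. From trigger to phase waves and back again. \emph{Phys. D} 215 (2006), 25--37.

\bibitem{CS} P.~Carter and A.~Scheel. Wave train selection by invasion fronts in the FitzHugh--Nagumo equation. \emph{Nonlinearity} 31 (2018), 5536--5572.

\bibitem{RDR} B.~de Rijk, A.~Doelman, and J.~Rademacher. Spectra and stability of spatially periodic pulse patterns: Evans function factorization via Riccati transformation. \emph{SIAM J. Math. Anal.} 48 (2016), 61--121.

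\bibitem{Eszter} E.~G. Eszter. \emph{Evans function analysis of the stability of periodic travelling wave solutions associated with the FitzHugh--Nagumo system}. PhD thesis, University of Massachusetts Amherst, 1999.

\bibitem{Fen} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31 (1979), 53--98.

\bibitem{FM} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.} 65 (1977), 335--361.

\bibitem{Gardner} R.~A. Gardner. On the structure of the spectra of periodic travelling waves. \emph{J. Math. Pures Appl.} 72 (1993), 415--439.

\bibitem{KS} M.~Krupa and P.~Szmolyan. Relaxation oscillation and canard explosion. \emph{J. Differential Equations} 174 (2001), 312--368.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}. https://dlmf.nist.gov/.

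\bibitem{RM} J.~Rinzel and K.~Maginu. Kinematic analysis of wave pattern formation in excitable media. In \emph{Non-Equilibrium Dynamics in Chemical Systems}, Springer Ser. Synergetics 27, Springer, 1984.

\bibitem{ST} C.~Soto-Trevi\~no. A geometric method for periodic orbits in singularly-perturbed systems. In \emph{Multiple-Time-Scale Dynamical Systems}, Springer, 2001, 141--202.

\end{thebibliography}

\end{document}
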